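\documentclass[aps,prd,10pt,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tho}{\textrm{\th}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathsf{p}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Quasinormal modes of black holes in Weyl gravity:\\
Decoupled Bach perturbations, isospectrality and mode stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Testing a theory of gravity with black hole ringdown requires the spectrum of
its full linearized field equations. We study this problem for the fourth-order
Bach equations of Weyl gravity. On every Einstein background of Petrov type D
with $\Lambda\neq0$, we prove that the linearized Bach equations are equivalent
to the linearized Einstein equations together with two decoupled second-order
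equations of Teukolsky type, each for a two-component field. The metric is
reconstructed explicitly. For all Mannheim--Kazanas black holes with an event
horizon and a cosmological horizon, we then prove mode stability in both
parities and all multipoles. We also prove that the axial and polar
non-Einstein modes are isospectral, with at most one explicit exceptional
frequency per multipole. This establishes the isospectrality of partially
massless gravitons, which was found numerically in 2013. For Kerr--de Sitter
black holes of any subextremal spin, we prove parity isospectrality of the
non-Einstein modes outside an explicit discrete set of frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The observation of gravitational waves from binary mergers \cite{Abbott} has
made black holes a testing ground for theories of gravity. The last part of the
signal is a superposition of quasinormal modes (QNMs), whose frequencies depend
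on the field equations as well as on the background metric. In general
relativity, they are governed by the master equations of Regge and Wheeler
\cite{Regge}, Zerilli \cite{Zerilli} and Teukolsky \cite{Teukolsky}. The
Schwarzschild black hole has no growing modes, and its axial and polar spectra
coincide \cite{Chandrasekhar}.

Weyl gravity is the conformally invariant theory whose Lagrangian is the square
of the Weyl tensor. Its static black holes \cite{Riegert,Mannheim} are
conformal to the Schwarzschild-(anti) de Sitter (Schwarzschild-(a)dS) solutions
\cite{PangPope}. Around an Einstein metric with $\Lambda\neq0$, its six degrees
of freedom split into a massless graviton and a partially massless (PM) spin-2
field \cite{DeserNepomechie,Maldacena,DJW}. Four of the six are therefore not
described by the master equations of general relativity.

Momennia and Hendi \cite{MH} proposed a second-order equation for the axial
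perturbations of these black holes and computed its frequencies for a range of
parameters. Their equation comes from the Einstein equations with an effective
fluid, rather than from the fourth-order field equations. Hu, Lan, Guo and Cai
\cite{Hu} recently reduced the axial part of the fourth-order equations to
radial form, and determined the axial spectrum for $\Lambda=0$. Neither work
treats polar perturbations or rotation.

The PM field on the Schwarzschild-dS background was studied by Brito, Cardoso
and Pani \cite{BCP}. Their numerical search found no unstable mode. It also
showed that the axial and polar frequencies agree, a fact for which they had no
proof away from the near-extremal limit. Rosen and Santoni \cite{RS} proved
this agreement for $\ell=1$, checked it in the eikonal limit, and left general
$\ell$ open. Massive spin-2 fields on rotating backgrounds have now been
separated by Dias and Santos \cite{DS} and by Gray, Skoup\'y and Witzany
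\cite{GSW}. The modes of \cite{GSW} extend to the PM mass by continuity, but
the derivation degenerates there. That case, and the completeness of the modes
with rotation, are left open in \cite{GSW}.

In this paper, we decouple the full linearized field equations of Weyl gravity
on any type D Einstein background with $\Lambda\neq0$, and show that the master
variables describe every non-Einstein solution exactly once
(Theorem~\ref{T1}). For the static black holes with two horizons, which are
those whose QNMs are considered in \cite{MH}, we deduce isospectrality for
every $\ell$ (Theorem~\ref{T2}) and mode stability under all gravitational
perturbations (Theorem~\ref{T3}). We then extend the isospectrality to rotating
black holes (Theorem~\ref{T4}). All the results are analytic.

Several ideas are borrowed from general relativity. The decoupling mechanism is
that of Teukolsky \cite{Teukolsky}, in the spin-3/2 form used by G\"uven
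\cite{Guven}. The reconstruction is of Hertz potential type
\cite{Chrzanowski,Wald}, and an identity relating a perturbation of the Kerr
metric to two such reconstructions was found in \cite{AAB}. Weller et al.\
\cite{Weller} formulated the principle that closed chiral equations with an
invertible reconstruction lead to isospectrality.

\section{Black hole solutions of Weyl gravity}

We use the signature $(+,-,-,-)$ and the spinor conventions of \cite{PR},
except that $\Lambda$ denotes the cosmological constant, so that an Einstein
metric has $R_{ab}=\Lambda g_{ab}$. The action
$\int d^4x\sqrt{-g}\,C^{abcd}C_{abcd}$ is stationary when the Bach tensor
vanishes. Up to a constant factor, this tensor is \cite{PR,KNT}
\begin{equation}
\mathcal{B}_{ab}=\left(\nabla^{C}_{A'}\nabla^{D}_{B'}
+\Phi^{CD}{}_{A'B'}\right)\Psi_{ABCD},\label{Bach}
\end{equation}
where $\Psi_{ABCD}$ is the Weyl spinor and
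$\Phi_{ab}=-\frac12(R_{ab}-\frac14Rg_{ab})$. The Mannheim--Kazanas solution is
\begin{equation}
d\bar s^2=\bar f\,dt^2-\frac{d\bar r^2}{\bar f}-\bar r^2d\Omega^2,\qquad
\bar f=c+\frac{d}{\bar r}+\frac{c^2-1}{3d}\,\bar r+b\bar r^2 .\label{MK}
\end{equation}
Following \cite{PangPope}, we put
\begin{equation}
M=-\frac d2,\qquad \Lambda=\frac{(c-1)^2(c+2)}{9d^2}-3b,\qquad
u=\frac1r=\frac1{\bar r}-\frac{c-1}{6M}.\label{par}
\end{equation}
Then $d\bar s^2=(\bar r/r)^2ds^2$, where
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega^2,\qquad
\frac{f}{r^2}=\frac{\bar f}{\bar r^2}=P(u)\equiv u^2-2Mu^3-\frac\Lambda3 .
\label{SdS}
\end{equation}
We may take $M>0$, since $(M,r)\to(-M,-r)$ leaves (\ref{SdS}) unchanged.

We call (\ref{MK}) a two-horizon black hole if $\bar f>0$ between two simple
positive zeros. The cubic $P$ then has three real zeros and is positive between
the two largest. Its local minimum is $P(0)=-\Lambda/3$ and its local maximum
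is $P(1/3M)=1/(27M^2)-\Lambda/3$. Hence
\begin{equation}
0<9\Lambda M^2<1,
\end{equation}
and both horizons have $u>0$. The factor $(\bar r/r)^2$ is thus smooth,
positive and static on a neighborhood of $r_e\le r\le r_c$, where $r_e$ and
$r_c$ are the event and cosmological horizons of (\ref{SdS}). Multiplication by
this factor identifies the perturbations of the two metrics, together with
their frequencies and boundary conditions. We therefore work with the Einstein
metric.

The metric (\ref{SdS}) and its rotating generalizations are of Petrov type D.
We use a principal dyad $(o^A,\iota^A)$, the associated tetrad
$(l,n,m,\bar m)$, and the operators $\tho,\tho',\eth,\eth'$ of Geroch, Held and
Penrose (GHP) \cite{GHP}. On a type D Einstein background,
\begin{equation}
\Psi_{ABCD}=6\psi\,o_{(A}o_B\iota_C\iota_{D)},\quad\psi\ne0,\qquad
\kappa=\sigma=\kappa'=\sigma'=0,\qquad
\tho\psi=3\rho\psi,\quad \eth\psi=3\tau\psi ,\label{typeD}
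\end{equation}
and the primed versions of these equations also hold.

\section{Gravitational perturbations and the master equation}

Let $h_{ab}$ be a complex metric perturbation of a type D Einstein metric with
$\Lambda\ne0$. We call it pure gauge if it is the sum of a term
$\nabla_{(a}\xi_{b)}$ and a multiple of $g_{ab}$. We define
\begin{equation}
\varphi_{ab}=\varphi_{ab}[h]=\frac6\Lambda\,\delta\Phi_{ab}[h],\label{phi}
\end{equation}
which is the trace-free part of the PM field. The master variables are the
extreme components of the linearized Cotton spinor,
\begin{equation}
X_{B'}=o^Ao^Bo^C\,\nabla^{A'}_{A}\varphi_{BCA'B'},\qquad
\tilde X_{B'}=\iota^A\iota^B\iota^C\,\nabla^{A'}_{A}\varphi_{BCA'B'}.
\label{Xdef}
\end{equation}
The components $X_0=X_{B'}\bar o^{B'}$ and $X_1=X_{B'}\bar\iota^{B'}$ are
\begin{equation}
X_0=(\eth-\bar\tau')\varphi_{ll}-(\tho-2\bar\rho)\varphi_{lm},\qquad
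X_1=(\eth-2\bar\tau')\varphi_{lm}-(\tho-\bar\rho)\varphi_{mm}.\label{Xcomp}
\end{equation}
Their boost and spin weights are $(2,1)$ and $(1,2)$, respectively. The master
equation is
\begin{equation}
\left[(\tho-3\rho-\bar\rho)(\tho'-\rho')
-(\eth-3\tau-\bar\tau')(\eth'-\tau')-\psi\right]X_{B'}=0 .\label{master}
\end{equation}
This is the spin-3/2 Teukolsky operator, acting covariantly on the free index
$B'$. Explicitly, for any weighted spinor $T_{B'}=(T_0,T_1)$,
\begin{equation}
\begin{aligned}
\tho T&=(\tho T_0,\ \tho T_1+\bar\tau'T_0),&\qquad
\tho'T&=(\tho'T_0+\bar\tau T_1,\ \tho'T_1),\\
\eth T&=(\eth T_0+\bar\rho T_1,\ \eth T_1),&
\eth'T&=(\eth'T_0,\ \eth'T_1+\bar\rho'T_0).
\end{aligned}\label{rule}
\end{equation}
From $X$ we construct a symmetric tensor $H[X]$ whose only nonzero tetrad
components are
\begin{equation}
\begin{gathered}
H_{ll}=-\frac1\psi(\eth'-\tau')X_0,\qquad
H_{mm}=-\frac1\psi(\tho'-\rho')X_1,\\
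H_{lm}=-\frac1{2\psi}\left[(\tho'-\rho'+\bar\rho')X_0
+(\eth'-\tau'+\bar\tau)X_1\right].
\end{gathered}\label{H}
\end{equation}
The GHP prime, which exchanges $l\leftrightarrow n$ and
$m\leftrightarrow\bar m$, gives a master equation for $\tilde X$ and a tensor
$\tilde H[\tilde X]$.

\begin{theorem}\label{T1}
On a type D Einstein background with $\Lambda\neq0$, the following hold.

(i) $X$ and $\tilde X$ are gauge invariant. If $\delta\mathcal B[h]=0$, they
satisfy Eq.~(\ref{master}) and its primed version, respectively.

(ii) If $X$ is any solution of (\ref{master}), then
$\delta\mathcal B[H[X]]=0$, and the master variables of $H[X]$ are $(X,0)$.
Likewise, $\tilde H[\tilde X]$ is a solution with master variables
$(0,\tilde X)$.

(iii) If $\delta\mathcal B[h]=0$, then
\begin{equation}
h^E_{ab}=h_{ab}-\varphi_{ab}+\frac{\delta R[h]}{4\Lambda}\,g_{ab}\label{hE}
\end{equation}
solves the linearized Einstein equations. Moreover,
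\begin{equation}
\varphi_{ab}=H_{ab}[X]+\tilde H_{ab}[\tilde X]
+\nabla_{(a}\Upsilon_{b)}-\tfrac14g_{ab}\nabla^c\Upsilon_c,\label{split}
\end{equation}
where $\Upsilon$ is obtained from $h$ by a differential operator built from the
background geometry.

(iv) The map $h\mapsto(h^E,X,\tilde X)$ is an isomorphism from the linearized
Bach solutions modulo gauge onto the direct sum of three spaces: the linearized
Einstein solutions modulo diffeomorphisms, and the solution spaces of the two
master equations.
\end{theorem}

The proof is given in Appendix~\ref{appA}. Equation (\ref{hE}) is the known
separation of the massless and PM fields \cite{Maldacena,DJW}. The new content
is the description of the PM part. The theorem uses no mode decomposition, and
all its maps are differential operators with smooth coefficients. They
therefore preserve regularity at horizons, at every frequency.

\section{Axial perturbations}\label{secax}

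We now specialize to the static metric (\ref{SdS}) and to perturbations with
time dependence $e^{-i\omega t}$ and harmonic indices $(\ell,m)$, $\ell\ge1$.
We write
\begin{equation}
\lambda=\ell(\ell+1),\qquad \mu=\sqrt{\lambda-2},\qquad
\nu=\frac{2\Lambda}3,\qquad t_\pm=t\pm r_*,\qquad \frac{dr_*}{dr}=\frac1f .
\end{equation}
An axial perturbation has $\delta R=0$, so $\nabla^a\varphi_{ab}=0$ by the
Bianchi identity. By Eq.~(\ref{key}), the linearized Bach equation is then
equivalent to $\delta\Phi[\varphi]=\Lambda\varphi/6$. This is the Fierz--Pauli
equation with squared mass $\nu$.

Let $S_i=\epsilon_i{}^jD_jY_{\ell m}$ on the unit sphere, and let Greek indices
refer to the metric $-fdt^2+dr^2/f$. We put
\begin{equation}
\varphi_{\alpha i}=r^2v_\alpha S_i,\qquad
\varphi_{ij}=2r^2\chi D_{(i}S_{j)},\qquad z=v-d\chi,\qquad \mathcal F=dv .
\end{equation}
With the standard axial components of the linearized Einstein tensor \cite{GS},
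the equations and the divergence constraint become
\begin{align}
\nabla^\beta(r^4\mathcal F_{\beta\alpha})
&=\mu^2r^2z_\alpha+\nu r^4v_\alpha,\label{a1}\\
\nabla^\alpha(r^2z_\alpha)&=-\nu r^2\chi,\label{a2}\\
\nabla^\alpha(r^4v_\alpha)&=\mu^2r^2\chi.\label{a3}
\end{align}
For $\ell=1$, the field $\chi$ and Eq.~(\ref{a2}) are absent. For
$\omega\neq0$, Eq.~(\ref{a3}) determines $v_t$. The remaining equations are
then equivalent to the system of \cite{BCP} for $Q=-r^2v^r$ and $Z=r\chi$:
\begin{equation}
\begin{aligned}
\frac{d^2Q}{dr_*^2}+\left[\omega^2-f\left(\frac{\lambda+4}{r^2}
-\frac{16M}{r^3}\right)\right]Q&=\frac{2\mu^2f(r-3M)}{r^3}\,Z,\\
\frac{d^2Z}{dr_*^2}+\left[\omega^2-f\left(\frac{\mu^2}{r^2}
+\frac{2M}{r^3}\right)\right]Z&=\frac{2f}{r^2}\,Q .
\end{aligned}\label{QZ}
\end{equation}
For $\ell=1$ only the first equation is present.

We shall need the axial solutions with $X=0$. We use the coordinates $(t_-,r)$,
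in which $l=\partial_r$, and remove the factor $e^{st_-}$, where $s=-i\omega$.
By (\ref{Xcomp}), $X=0$ means $\partial_r(r^3v_r)=0$ and, for $\ell\geq2$,
$2\partial_r(r\chi)=rv_r$. Thus
\begin{equation}
v_r=\frac{k_1}{r^3},\qquad \chi=\frac{k_2}{r}-\frac{k_1}{2r^2},\qquad
z_r=\frac{k_2}{r^2},\label{axsp}
\end{equation}
with constants $k_1$ and $k_2$. Writing $\mathcal F_{-r}=sv_r-\partial_rv_-$,
the two components of (\ref{a1}) are
\begin{align}
\partial_r(r^4\mathcal F_{-r})&=-\mu^2r^2z_r-\nu r^4v_r,\label{c1}\\
-sr^4\mathcal F_{-r}&=\mu^2r^2(fz_r-v_-+s\chi)+\nu r^4(fv_r-v_-).\label{c2}
\end{align}
Integrating (\ref{c1}) twice gives
\begin{equation}
r^4\mathcal F_{-r}=k_3-\mu^2k_2r-\frac{\nu k_1}2r^2,\qquad
v_-=k_4-\frac{\nu k_1}{2r}-\frac{sk_1+\mu^2k_2}{2r^2}+\frac{k_3}{3r^3}.
\end{equation}
The coefficients of $r^4$, $r$, $r^{-1}$ and $r^0$ in (\ref{c2}) now give,
respectively,
\begin{equation}
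k_4=0,\qquad k_3=\tfrac32\lambda k_1,\qquad \mu^2(k_3+6Mk_2)=0,\qquad
sk_3=2M\nu k_1-\tfrac12\lambda\mu^2k_2 .
\end{equation}
A nonzero solution must therefore have $k_1\neq0$ and $\omega=is_\ell$, where
\begin{equation}
s_\ell=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12M}
+\frac{8M\Lambda}{9\ell(\ell+1)} .\label{sl}
\end{equation}
As $\Lambda\to0$, this becomes the algebraically special frequency of the
Schwarzschild black hole \cite{Chandrasekhar}.

\section{Polar perturbations}\label{secpol}

By Theorem~\ref{T1}, the polar perturbations obey the same master equation as
the axial ones. We take $l=f^{-1}\partial_t+\partial_r$ and
$n=\frac12(\partial_t-f\partial_r)$, so that
\begin{equation}
\rho=-\frac1r,\quad \rho'=\frac f{2r},\quad \tau=\tau'=0,\quad
\psi=-\frac M{r^3},\qquad
\tho=l^a\partial_a,\quad \tho'=f^{-w}\,n^a\partial_a\,f^{w}
\end{equation}
on quantities of boost weight $w$. We normalize the spin-weighted harmonics by
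$\eth\,{}_1Y_{\ell m}=\mu\,{}_2Y_{\ell m}/(\sqrt2r)$ and
$\eth'\,{}_2Y_{\ell m}=-\mu\,{}_1Y_{\ell m}/(\sqrt2r)$. They also satisfy
$\eth\eth'\,{}_1Y_{\ell m}=-\lambda\,{}_1Y_{\ell m}/(2r^2)$. With
\begin{equation}
X_0=\frac{\sqrt2\,y_0(u)}{f^2}\,e^{-i\omega t_+}\,{}_1Y_{\ell m},\qquad
X_1=\frac{y_1(u)}{rf}\,e^{-i\omega t_+}\,{}_2Y_{\ell m},
\end{equation}
Eq.~(\ref{master}) becomes
\begin{align}
P\ddot y_0-\frac Pu\dot y_0+(2i\omega-\dot P)\Big(\dot y_0-\frac{y_0}u\Big)
-(\lambda+2Mu)y_0+\frac{\mu P}{u}\,y_1&=0,\label{R0}\\
P\ddot y_1+\Big(2i\omega-\frac Pu\Big)\dot y_1
-(\mu^2+2Mu)y_1+\frac{\mu}{u}\,y_0&=0,\label{R1}
\end{align}
where a dot denotes $d/du$. For $\ell=1$ we set $y_1=0$. Omitting the harmonics
and the exponential, the reconstruction (\ref{H}) gives
\begin{equation}
H_{mm}=\frac{\dot y_1}{2M},\qquad
H_{lm}=\frac{r\,(\dot y_0-\mu y_1)}{2\sqrt2Mf}.\label{Hrad}
\end{equation}

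We next find the polar solutions with $\tilde X=0$. Let $\pp$ be the pullback
by $(\theta,\phi)\to(\pi-\theta,\phi+\pi)$. It preserves $l$ and $n$, and
exchanges the directions of $m$ and $\bar m$. Suppose that
$\pp h=\varepsilon h$, with $\varepsilon=\pm1$, and that $\tilde X=0$. Applying
$1-\varepsilon\pp$ to (\ref{split}) gives
\begin{equation}
H[X]-\varepsilon\,\pp H[X]=2\nabla_{(a}\xi_{b)}-\tfrac12g_{ab}\nabla^c\xi_c,
\qquad \xi=-\tfrac12(\Upsilon-\varepsilon\,\pp\Upsilon).\label{pure}
\end{equation}
The tensor $\pp H[X]$ has only $ll$, $l\bar m$ and $\bar m\bar m$ components.
If $h$ is polar, then $\xi$ is axial, so $\xi_l=\xi_n=0$. The $nm$, $mm$ and
$lm$ components of (\ref{pure}) then read
\begin{equation}
(\tho'+\rho')\xi_m=0,\qquad H_{mm}=2\eth\xi_m,\qquad
H_{lm}=(\tho+\rho)\xi_m .
\end{equation}
The first of these gives
\begin{equation}
\xi_m=\frac{C}{2\sqrt2M}\,r\,e^{-i\omega t_+}\,{}_1Y_{\ell m},\label{xim}
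\end{equation}
with a constant $C$. By (\ref{Hrad}), the other two become $\dot y_1=\mu C$ and
$\dot y_0-\mu y_1=-2i\omega C$. Hence
\begin{equation}
y_1=C_1+\mu Cu,\qquad
y_0=C_0+(\mu C_1-2i\omega C)u+\tfrac12\mu^2Cu^2 .
\end{equation}
The coefficients of $u^{-1}$ and $u$ in (\ref{R1}), followed by the same
coefficients in (\ref{R0}), give
\begin{equation}
\mu\Big(C_0+\frac{\Lambda C}3\Big)=0,\quad C_1=-\frac{\mu\lambda C}{4M},\quad
\omega\Big(C_0+\frac{\Lambda C}3\Big)=0,\quad
3i\omega\lambda C=8MC_0+\lambda\mu C_1 .
\end{equation}
If $\mu=\omega=0$, then $C_0=0$ and $X=0$. Otherwise $C_0=-\Lambda C/3$, and
the last equation becomes $C(i\omega+s_\ell)=0$. A polar solution with
$\tilde X=0$ and $X\neq0$ must therefore have $C\ne0$ and $\omega=is_\ell$. The
constant (\ref{sl}) has now been obtained from the Fierz--Pauli equations and,
independently, from the master equation, which is a check on both calculations.

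Neither calculation used boundary conditions. The isometry formed from
$t\to-t$ and $\pp$ exchanges $X$ with $\tilde X$ and reverses $\omega$. The
solutions of definite parity for which exactly one master variable vanishes are
thus restricted as in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline\hline
parity & condition & frequency & nonzero component \\ \hline
axial & $X=0$ & $+is_\ell$ & $v_l\propto r^{-3}e^{s_\ell t_-}$ \\
axial & $\tilde X=0$ & $-is_\ell$ & $v_n\propto fr^{-3}e^{-s_\ell t_+}$ \\
polar & $\tilde X=0$ & $+is_\ell$ & $\xi_m\propto r\,e^{s_\ell t_+}$ \\
polar & $X=0$ & $-is_\ell$ & $\xi_{\bar m}\propto r\,e^{-s_\ell t_-}$ \\
\hline\hline
\end{tabular}
\caption{Necessary form of the solutions of definite parity for which exactly
one master variable vanishes.}\label{tab}
\end{table}

\section{Quasinormal modes}

We extend the region between the horizons slightly across both future horizons.
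A QNM of frequency $\omega$ is a solution that is smooth on this extension and
satisfies $\mathcal L_{\partial_t}h=-i\omega h$. This is the usual condition of
ingoing waves at $r_e$ and outgoing waves at $r_c$, in a form that applies at
every frequency. We denote the surface gravities by $\kappa_e,\kappa_c>0$.

Let $\QQ$ be the space of QNMs with given $(\omega,\ell,m)$, modulo Einstein
QNMs and pure gauge QNMs. We call its elements non-Einstein modes. By
Theorem~\ref{T1}, the full space of QNMs modulo gauge is the direct sum of the
Einstein QNM space and $\QQ$. The same theorem identifies $\QQ$ with the space
of pairs $(X,\tilde X)$ of regular mode solutions of the master equations. The
horizons are regular singular points of (\ref{R0}) and (\ref{R1}), so a regular
solution that vanishes between the horizons vanishes on the extension as well.

\begin{theorem}\label{T2}
A two-horizon black hole (\ref{MK}) has no non-Einstein modes with $\ell=0$.
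For $\ell\ge1$ and any complex $\omega$, the spaces of axial and polar
non-Einstein modes have the same dimension. The only possible exception is
$\omega=-is_\ell$, and then only if $s_\ell/\kappa_e$ or $s_\ell/\kappa_c$ is
an integer. Apart from this case, the map that takes a polar mode to the axial
part of its $H[X]$ is a bijection.
\end{theorem}

\begin{theorem}\label{T3}
On a two-horizon black hole (\ref{MK}), every QNM of the linearized Bach
equations with $\mathrm{Im}\,\omega\ge0$ and $\omega\neq0$ is pure gauge. Every
QNM with $\omega=0$ is, up to gauge and the factor $(\bar r/r)^2$, a linearized
Kerr-dS metric.
\end{theorem}

The proofs rest on a counting argument. The space $\QQ$ has two decompositions,
\begin{equation}
\QQ=\{\tilde X=0\}\oplus\{X=0\}=\QQ_+\oplus\QQ_-,\label{two}
\end{equation}
where $\QQ_\pm$ are the eigenspaces of $\pp$. Consider the condition
\begin{equation}
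\text{no nonzero element of $\QQ_+$ or $\QQ_-$ has $X=0$ or $\tilde X=0$.}
\label{cond}
\end{equation}
If it holds, the projection from any summand of one decomposition to any
summand of the other is injective. All four summands then have the same
dimension. It remains to verify (\ref{cond}) and to exclude the non-decaying
axial modes.

\subsection{Absence of non-decaying axial modes}

In the coordinates $(t,r)$, define
\begin{align}
2e&=r^4|\mathcal F_{tr}|^2+\nu\mu^2r^2|\chi|^2
+\mu^2r^2\left(f^{-1}|z_t|^2+f|z_r|^2\right)
+\nu r^4\left(f^{-1}|v_t|^2+f|v_r|^2\right),\\
J&=\mathrm{Re}\left(\mu^2r^2\bar z_tz^r+\nu r^4\bar v_tv^r\right).
\end{align}
Equations (\ref{a1})--(\ref{a3}) give
\begin{equation}
\begin{gathered}
r^4\partial_t\mathcal F_{tr}=-\mu^2r^2z^r-\nu r^4v^r,\\
\frac{r^2}f\partial_tz_t=\partial_r(r^2z^r)+\nu r^2\chi,\qquad
\frac{r^4}f\partial_tv_t=\partial_r(r^4v^r)-\mu^2r^2\chi .
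\end{gathered}
\end{equation}
Together with $dz=dv=\mathcal F$ and $\partial_t\chi=v_t-z_t$, these imply
$\partial_te=\partial_rJ$. For a mode, this reads
\begin{equation}
\partial_rJ=2\,(\mathrm{Im}\,\omega)\,e .\label{flux}
\end{equation}
Here $e\geq0$, because $\nu>0$ for a two-horizon black hole. The components
$v_t$ and $v^r$ are smooth multiples of $e^{-i\omega t_+}$ near $r_e$, and of
$e^{-i\omega t_-}$ near $r_c$. Regularity of $v$ gives $v^r=v_t$ at $r_e$ and
$v^r=-v_t$ at $r_c$. The same statements hold for $z$.

If $\mathrm{Im}\,\omega>0$, then at fixed $t$ the function $J$ is nondecreasing
and tends to zero at both ends. Hence $e=0$, and the mode vanishes.

If $\omega$ is real, then $J$ is constant, while $J(r_e)\ge0\ge J(r_c)$. Hence
$v_t$, $v^r$ and $\mu z_t$ vanish at both horizons. For $\omega\ne0$, the
relation $z_t=v_t+i\omega\chi$ shows that $Q$ and $Z$ both tend to zero as
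$r_*\to-\infty$. The potentials in (\ref{QZ}) decay exponentially there, so
every nonzero solution is asymptotic to a nonzero combination of plane waves.
Thus $Q=Z=0$, and (\ref{a3}) gives $v_t=0$.

For $\omega=0$, Eq.~(\ref{a1}) gives
\begin{equation}
f\partial_r(r^4\partial_rv_t)=(\mu^2r^2+\nu r^4)v_t,\qquad
(\mu^2+\nu r^2)v_r=\mu^2\partial_r\chi .
\end{equation}
Since $v_t$ vanishes at both horizons, the maximum principle gives $v_t=0$. For
$\ell=1$ we also have $v_r=0$. For $\ell\geq2$, Eq.~(\ref{a3}) becomes
\begin{equation}
\partial_r\left(\frac{r^4f\,\partial_r\chi}{\mu^2+\nu r^2}\right)=r^2\chi .
\end{equation}
Multiplying by $\bar\chi$ and integrating between the horizons gives $\chi=0$,
and then $v_r=0$. We conclude that there is no axial non-Einstein mode with
$\mathrm{Im}\,\omega\ge0$.

\subsection{Isospectrality and stability}

All components of $X$ and $\tilde X$ have nonzero spin weight, so $\QQ=0$ for
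$\ell=0$. For $\ell\geq1$, a violation of (\ref{cond}) must belong to one of
the rows of Table~\ref{tab}. The first row is excluded by the preceding
subsection. The third is excluded because $\xi$ must be regular, whereas
$e^{s_\ell t_+}=e^{s_\ell t_-}e^{2s_\ell r_*}$ diverges at $r_c$. In the second
row, $v_n$ behaves as $(r_c-r)^{1+s_\ell/\kappa_c}$ at fixed $t_-$. In the
fourth, $\xi_{\bar m}$ behaves as $(r-r_e)^{s_\ell/\kappa_e}$ at fixed $t_+$.
These are smooth only if the exponents are integers. Thus (\ref{cond}) holds
apart from the stated exception. Since $\QQ$ is finite dimensional, the
injective projections are bijections, and Theorem~\ref{T2} follows.

The exceptional frequency lies in the lower half-plane. For
$\mathrm{Im}\,\omega\ge0$, the polar part of $\QQ$ therefore has the dimension
of the axial part, which is zero. Every harmonic component of $X$ and $\tilde X$
vanishes, so $h$ equals $h^E$ up to gauge. We now use the mode stability of the
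Schwarzschild-dS black hole in general relativity \cite{IK}, in the form of
Theorem 4.1 of \cite{HV}. It states that a smooth mode solution of the
linearized Einstein equations with $\mathrm{Im}\,\omega\geq0$ and $\omega\neq0$
is a Lie derivative of the metric, and that one with $\omega=0$ is a linearized
Kerr-dS metric plus a Lie derivative. This proves Theorem~\ref{T3}.

Apart from the possible exception in Theorem~\ref{T2}, the gravitational
spectrum of (\ref{MK}) is thus the union of the Schwarzschild-dS spectrum of
general relativity and the spectrum of (\ref{QZ}), the latter occurring in both
parities. It depends on $b$, $c$ and $d$ only through the constants $M$ and
$\Lambda$ of (\ref{par}). In the original coordinates, the Regge--Wheeler
potential of the Einstein part is
\begin{equation}
V=\bar f\left[\frac{\ell(\ell+1)+c-1}{\bar r^2}+\frac{3d}{\bar r^3}\right].
\end{equation}
The potential of \cite{MH} differs from this by
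$(c-1)\bar f\,[\bar r^{-2}+(c+1)/(3d\bar r)]$, so the two agree only for $c=1$.

\subsection{Rotating black holes}

The Kerr-dS metric is a type D Einstein solution of Weyl gravity, and $\pp$ is
one of its isometries. We define $\QQ$ as before, for given frequency $\omega$
and azimuthal number $m$. Let $\partial_t+\Omega_j\partial_\phi$, for $j=e,c$,
be the horizon generators, and let $\kappa_j>0$ be their surface gravities.

\begin{theorem}\label{T4}
On a subextremal Kerr-dS black hole, the spaces of non-Einstein modes with
$\pp=+1$ and $\pp=-1$ have the same dimension whenever
\begin{equation}
\frac{i(\omega-m\Omega_j)}{\kappa_j}\notin\{-1,0,1,2,\dots\}
\qquad\text{for both } j=e \text{ and } j=c.\label{nonres}
\end{equation}
\end{theorem}

The decompositions (\ref{two}) hold by Theorem~\ref{T1}, and condition
(\ref{cond}) is verified in Appendix~\ref{appB}. In particular, the theorem
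covers every frequency whose real part differs from $m\Omega_e$ and
$m\Omega_c$.

\section{Conclusions}

We have shown that, on type D Einstein backgrounds with $\Lambda\neq0$, the
fourth-order perturbation equations of Weyl gravity are equivalent to those of
general relativity together with the second-order master equation
(\ref{master}) and its primed version. The metric is recovered by
differentiation, and no solution is lost.

For the static black holes with two horizons, this proves mode stability over
the whole parameter range, including polar perturbations and real and zero
frequencies. It also proves, for every multipole, the PM isospectrality
observed in \cite{BCP} and left open in \cite{RS}, up to the single possible
exception at $\omega=-is_\ell$. The isospectrality persists with rotation under
the condition (\ref{nonres}).

Our argument does not cover $\Lambda=0$, where the massless and PM fields do
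not separate, and it does not decide what happens at the excluded frequencies.
We have not proved stability with rotation. Theorem~\ref{T3} concerns linear
modes, and says nothing about nonlinear effects of the Weyl ghost. A natural
next step is to combine (\ref{master}) with the separation methods of
\cite{DS,GSW}, in order to compute the frequencies of rotating black holes.

\appendix

\section{Derivation of the master equation and the metric reconstruction}
\label{appA}

Let $W_{ABA'B'}$ be symmetric in $AB$, but not necessarily in $A'B'$. Its parts
symmetric and antisymmetric in $A'B'$ are denoted by $W_{\rm s}$ and
$W_{\rm a}$, so that $W_{\rm s}$ is a symmetric trace-free tensor. Let
$F_{ABCB'}$ be symmetric in $ABC$, and let $U_{BB'}$ be a covector. We define
\begin{equation}
\begin{aligned}
(\dd W)_{ABCB'}&=\nabla^{A'}_{(A}W_{BC)A'B'},&\quad
(\dd^*F)_{ABA'B'}&=\nabla^C_{A'}F_{ABCB'},\\
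(\GG U)_{ABA'B'}&=\nabla_{A'(A}U_{B)B'},&
(\mathrm{div}\,W)_{BB'}&=\nabla^{AA'}W_{ABA'B'},\\
(\Psi W)_{ABA'B'}&=\Psi_{AB}{}^{CD}W_{CDA'B'},&
(\bar\Psi W)_{ABA'B'}&=\bar\Psi_{A'B'}{}^{C'D'}W_{ABC'D'},
\end{aligned}
\end{equation}
and $\EE=\dd^*\dd+\Psi$. The tensor $(\GG U)_{\rm s}$ is the trace-free part of
$\nabla_{(a}U_{b)}$. The Bianchi identity
$\nabla^D_{B'}\Psi_{ABCD}=(\dd\Phi)_{ABCB'}$ turns (\ref{Bach}) into
$\mathcal B=\EE\Phi$. Since $\Phi$ vanishes on the background,
\begin{equation}
\delta\mathcal B[h]=\frac\Lambda6\,\EE\varphi[h].\label{lin}
\end{equation}

\subsection{Identities on an Einstein background}

We use $\nabla^{AA'}\Psi_{ABCD}=0$ and the Ricci identities \cite{PR}
\begin{equation}
\nabla_{AA'}\nabla_B^{A'}=\tfrac12\epsilon_{AB}\Box+\Box_{AB},\qquad
\Box_{AB}\,\eta^C=\Big[\Psi_{ABE}{}^C+\frac\Lambda6
\big(\epsilon_{AE}\epsilon_B{}^C+\epsilon_{BE}\epsilon_A{}^C\big)\Big]\eta^E .
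\label{ricci}
\end{equation}
Because $\Phi=0$, the operator $\Box_{AB}$ does not act on primed indices. This
is why $B'$ can be carried as a free index in (\ref{master}).

First, $\dd\GG U=-\Box_{(AB}U_{C)B'}$. Evaluating this and then applying
$\dd^*$, we obtain
\begin{equation}
(\dd\GG U)_{ABCB'}=\Psi_{ABC}{}^DU_{DB'},\qquad \EE\GG U=0 .\label{gauge}
\end{equation}
Next, $\mathrm{div}\,\dd^*F=-\Box^{AC}F_{ABCB'}=\Psi_B{}^{ACD}F_{ACDB'}$ and
$\mathrm{div}\,\Psi W=-\Psi_B{}^{ACD}(\dd W)_{ACDB'}$. Therefore
\begin{equation}
\big[\mathrm{div}(\dd^*F+\Psi W)\big]_{BB'}
=\Psi_B{}^{ACD}(F-\dd W)_{ACDB'} .\label{noether}
\end{equation}

Put $V=\mathrm{div}\,W$. Separating the trace in the definition of $\dd W$, and
using the conjugate of (\ref{ricci}), we find
\begin{align}
(\dd W)_{ABCB'}&=\nabla_C^{C'}W_{ABC'B'}+\tfrac23\epsilon_{C(A}V_{B)B'},\\
\nabla^C_{A'}\nabla_C^{C'}W_{ABC'B'}
&=-\tfrac12\Box W_{ABA'B'}+\Box_{A'C'}W_{AB}{}^{C'}{}_{B'}
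=\big(-\tfrac12\Box W+\bar\Psi W-\tfrac23\Lambda W_{\rm s}\big)_{ABA'B'} .
\end{align}
It follows that
\begin{equation}
\EE W=-\tfrac12\Box W+\Psi W+\bar\Psi W-\tfrac23\Lambda W_{\rm s}
+\tfrac23\GG V .\label{weitz}
\end{equation}

Write $V=D+j$, with $D=\mathrm{div}\,W_{\rm s}$ and
$j=\mathrm{div}\,W_{\rm a}$. If $W_{\rm a}=\epsilon_{A'B'}\zeta_{AB}$, then
$j_{BB'}=\nabla^A_{B'}\zeta_{AB}$, and (\ref{ricci}) gives
\begin{equation}
(\GG j)_{\rm a}=\tfrac12\epsilon_{A'B'}\nabla_{C'(A}\nabla^{CC'}\zeta_{B)C}
=\tfrac14\Box W_{\rm a}-\tfrac12\Psi W_{\rm a}+\tfrac13\Lambda W_{\rm a}.
\label{curl}
\end{equation}
The standard variation of the Ricci tensor, for the trace-free perturbation
$W_{\rm s}$, reads
\begin{equation}
2\,\delta\Phi[W_{\rm s}]
=\big(-\tfrac12\Box+\Psi+\bar\Psi-\tfrac13\Lambda\big)W_{\rm s}
+(\GG D)_{\rm s}.\label{dric}
\end{equation}
Inserting (\ref{dric}) and (\ref{curl}) into the two parts of (\ref{weitz}), we
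get
\begin{align}
(\EE W)_{\rm s}&=2\,\delta\Phi[W_{\rm s}]
-\tfrac13\big[\Lambda W+\GG(D-2j)\big]_{\rm s},\\
(\EE W)_{\rm a}&=\tfrac23\big[\Lambda W+\GG(D-2j)\big]_{\rm a}.
\end{align}
The same bracket appears in both lines. Hence, for every $W$,
\begin{equation}
6\,\delta\Phi[W_{\rm s}]=\Lambda W+\GG(D-2j)
+3(\EE W)_{\rm s}-\tfrac32(\EE W)_{\rm a}.\label{key}
\end{equation}

Finally, $\delta\Phi$ and $\delta R$ vanish for a diffeomorphism, while for a
Weyl rescaling with parameter $\alpha$,
\begin{equation}
\delta\Phi[2\alpha g]=-\GG\,d\alpha,\qquad
\delta R[2\alpha g]=6\Box\alpha-8\Lambda\alpha .\label{weyl}
\end{equation}

\subsection{Solutions of $\EE W=0$ on a type D background}

By (\ref{typeD}), the map $\Psi$ has eigenvalues $\psi$, $-2\psi$ and $\psi$ on
$o_Ao_B$, $o_{(A}\iota_{B)}$ and $\iota_A\iota_B$, so it is invertible. We call
$F_{000B'}$ and $F_{111B'}$ the extreme components of $F$, and $F_{001B'}$ and
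$F_{011B'}$ its middle components. Two further algebraic facts follow from
(\ref{typeD}). The map $U\mapsto\Psi_{ABC}{}^DU_{DB'}$ is a bijection onto the
spinors with zero extreme components. Also, $\Psi_B{}^{ACD}F_{ACDB'}=0$ holds
exactly when the middle components of $F$ vanish.

For arbitrary $X$ and $\tilde X$, define
\begin{equation}
F^+_{ABCB'}=-\iota_A\iota_B\iota_CX_{B'},\qquad
F^-_{ABCB'}=o_Ao_Bo_C\tilde X_{B'},\qquad
W^\pm=-\Psi^{-1}\dd^*F^\pm .\label{Wpm}
\end{equation}
Then $F^+_{000B'}=X_{B'}$ and $F^-_{111B'}=\tilde X_{B'}$. Since
$\kappa'=\sigma'=0$, the spinor $\dd^*F^+$ is proportional to $\iota_A\iota_B$.
Using $\tho\iota=-\tau'o$ and $\eth\iota=-\rho'o$, we find
\begin{equation}
W^+_{000'B'}=-\frac1\psi(\eth'-\tau')X_{B'},\qquad
W^+_{001'B'}=-\frac1\psi(\tho'-\rho')X_{B'}.\label{Wcomp}
\end{equation}
By (\ref{rule}), $W^+_{\rm s}$ is the tensor $H[X]$ of (\ref{H}). Similarly,
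$\tilde H[\tilde X]=W^-_{\rm s}$, which fixes its normalization.

We now compute $\dd W^+$. Its $111$ component vanishes because $W^+$ is
proportional to $\iota_A\iota_B$. Since $\dd^*F^++\Psi W^+=0$,
Eq.~(\ref{noether}) shows that its middle components equal those of $F^+$, so
they vanish too. Because $\kappa=\sigma=0$, the remaining component is
\begin{align}
(\dd W^+)_{000B'}&=(\eth-\bar\tau')W^+_{000'B'}-(\tho-\bar\rho)W^+_{001'B'}
\notag\\
&=\frac1\psi\left[(\tho-3\rho-\bar\rho)(\tho'-\rho')
-(\eth-3\tau-\bar\tau')(\eth'-\tau')\right]X_{B'} .
\end{align}
Thus $\dd W^+=F^+$ if and only if $X$ satisfies (\ref{master}), and in that
case $\EE W^+=0$. The primed statement holds for $W^-$.

Conversely, suppose that $\EE W=0$, and let $X$ and $\tilde X$ be the extreme
components of $\dd W$. There is a unique $\Upsilon$, determined algebraically
by the middle components, such that
\begin{equation}
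(\dd W)_{ABCB'}=F^+_{ABCB'}+F^-_{ABCB'}+\Psi_{ABC}{}^D\Upsilon_{DB'} .
\end{equation}
By (\ref{gauge}), $\dd(W-\GG\Upsilon)=F^++F^-$ and $\EE(W-\GG\Upsilon)=0$.
Solving the latter equation for its undifferentiated term gives
\begin{equation}
W=W^++W^-+\GG\Upsilon .\label{Wsplit}
\end{equation}
Hence $\dd W^++\dd W^-=F^++F^-$. As $\dd W^+$ has only a $000$ component and
$\dd W^-$ has only a $111$ component, we obtain $\dd W^\pm=F^\pm$. These are
the two master equations.

\subsection{Proof of Theorem~\ref{T1}}

The gauge invariance in (i) follows from (\ref{weyl}) and (\ref{gauge}). If
$\delta\mathcal B[h]=0$, then $\EE\varphi=0$ by (\ref{lin}). The preceding
subsection, applied to $W=\varphi$, gives the master equations. The symmetric
part of (\ref{Wsplit}) is (\ref{split}).

If $X$ solves (\ref{master}), then $\EE W^+=0$, and (\ref{key}) gives
\begin{equation}
\varphi[H[X]]=W^++\Lambda^{-1}\GG(D-2j).
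\end{equation}
By (\ref{gauge}), the right-hand side is annihilated by $\EE$, and its image
under $\dd$ has extreme components $(X,0)$. Together with the primed argument,
this proves (ii).

To complete (iii), put $\alpha=-\delta R[h]/(8\Lambda)$, so that
$h^E=h-\varphi-2\alpha g$. The contracted Bianchi identity
$\nabla^a\Phi_{ab}=-\frac18\nabla_bR$ gives $\mathrm{div}\,\varphi=6\,d\alpha$.
Equation (\ref{key}), with $W=\varphi$ and $j=0$, then yields
\begin{equation}
\delta\Phi[\varphi]=\delta\Phi[h]+\GG\,d\alpha .
\end{equation}
We also have $\delta R[\varphi]=-\nabla^a\nabla^b\varphi_{ab}=-6\Box\alpha$.
With (\ref{weyl}), these show that $\delta\Phi[h^E]=0$ and $\delta R[h^E]=0$.

Finally, the map $h\mapsto h^E$ fixes every Einstein solution. By (\ref{weyl}),
it sends any Weyl rescaling $2\alpha g$ to the diffeomorphism
$(6/\Lambda)\nabla_a\nabla_b\alpha$. The map in (iv) is therefore well defined.
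It is injective by (\ref{hE}) and (\ref{split}). It is surjective by (ii),
because an arbitrary Einstein solution can be added to
$H[X]+\tilde H[\tilde X]$.

\section{Modes of definite parity on the Kerr-dS background}\label{appB}

We verify (\ref{cond}) under the assumption (\ref{nonres}). We use the
Kinnersley tetrad and outgoing coordinates, which are regular on the future
cosmological horizon. On that horizon, $n$ is proportional to
$\partial_t+\Omega_c\partial_\phi$, and $\rho'=0$. On a mode of boost weight
$w$, the operator $\tho'$ is an ordinary differential operator in $r$ at each
fixed $\theta$:
\begin{equation}
\tho'=N\left[(r-r_c)\partial_r+w-\frac{i(\omega-m\Omega_c)}{\kappa_c}
+O(r-r_c)\right].
\end{equation}
Here $N$ is smooth and nonzero near $r_c$, and the last term is multiplication
by a smooth function.

Consider a smooth mode $\eta$ of boost weight $w\ge-1$ which satisfies
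\begin{equation}
(\tho'+c_1\rho'+c_2\bar\rho')\eta=0,\label{transport}
\end{equation}
with constants $c_1$ and $c_2$. A nonzero solution behaves as $|r-r_c|^{k}$,
where $k=i(\omega-m\Omega_c)/\kappa_c-w$. By (\ref{nonres}), $k$ is not a
nonnegative integer, so $\eta$ vanishes near $r_c$. The ingoing principal null
congruence is transverse to the future event horizon. Equation
(\ref{transport}) therefore propagates $\eta=0$ to the whole region.

Now let $h$ be a QNM with $\pp h=\varepsilon h$ and $\tilde X=0$. Equation
(\ref{pure}) holds, with $\xi$ a smooth mode. The $nn$, $nm$, $n\bar m$, $ln$
and $m\bar m$ components of its left-hand side vanish. The $nn$ component gives
$\tho'\xi_n=0$, and hence $\xi_n=0$. The $nm$ and $n\bar m$ components then
give
\begin{equation}
(\tho'+\rho')\xi_m=0,\qquad(\tho'+\bar\rho')\xi_{\bar m}=0,
\end{equation}
so $\xi_m=\xi_{\bar m}=0$. The sum of the $ln$ and $m\bar m$ components gives
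$(\tho'+\rho'+\bar\rho')\xi_l=0$, so $\xi=0$.

The $mm$ and $lm$ components of (\ref{pure}) now read $H_{mm}=H_{lm}=0$. By
(\ref{H}), the first is an equation of the form (\ref{transport}) for $X_1$, so
$X_1=0$. The second is then of the same form for $X_0$, so $X_0=0$. Thus $h$ is
zero in $\QQ$. The case $X=0$ follows from the primed argument at the event
horizon. This establishes (\ref{cond}) and proves Theorem~\ref{T4}.

\end{document}
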